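# Critical point of the assortative model for social networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth model proposed by Catanzaro, Caldarelli and Pietronero for co-authorship networks. With probability $p$ a new node is attached preferentially, and otherwise two old nodes of similar degree are linked. For both wiring rules of that model and every $0<p<1$, we determine the whole ranked degree sequence up to constant factors, with probability one. With the exponential rule it consists of two power laws, which meet at the scale of a clique of hubs. The assortativity coefficient has a phase transition at exactly $p_c=4/5$: it stays bounded away from zero below $p_c$, vanishes logarithmically at $p_c$, and vanishes as an explicit power of the size above it. With the inverse rule the degree exponent is 3 for every $p$, contrary to the original estimate, and the coefficient always vanishes.

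---

Many networks have a scale-free degree distribution, $P(k)\propto k^{-\gamma}$, which preferential attachment can explain [1]. Social networks are also assortative: neighbors tend to have similar degrees. This is measured by the coefficient $r$ [2] or by the average neighbor degree $K_{nn}(k)$ [3]. Preferential attachment alone accounts for it poorly. In the linear models $r$ tends to zero when $\gamma\le4$ [4], and $K_{nn}$ increases only logarithmically in the assortative range [5]. For heavy-tailed graphs in general, $r$ is controlled by the hubs [6], which may be too few to find enough partners like themselves [7,8].

Catanzaro, Caldarelli and Pietronero [9] therefore added links between old nodes of similar degree. Their simulations suggested $\gamma\simeq2+p/(2-p)$, an estimate taken from Ref. [10]. For their stronger wiring rule they also reported a transition near $p=0.5$ to a network with a cluster of hubs. The closest rigorous work concerns the degree-blind version, where both ends of an added link are drawn independently by preferential attachment and links may repeat. There the exponent $2+p/(2-p)$ is established [11], the largest clique after $t$ steps has $t^{(1-p)/(2-p)+o(1)}$ nodes, and the global clustering decays as a power of $t$ [12]. In the assortative model the growth rate of each node depends nonlinearly on the whole degree sequence and on the links already present. We know of no earlier rigorous treatment of it.

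Here we derive its exponents and locate a true critical point. All results are proved, and they are collected in Tab. 1.

We consider the following quantities for a graph with $t$ links and $n_t$ nodes. The degree of node $x$ is $k_x$, and $d_1\ge d_2\ge\dots$ are the degrees in decreasing order. The number of nodes of degree at least $k$ is $N(k,t)$, and the sum of their degrees is $M(k,t)$. The exponent $\gamma$ is understood in the cumulative sense, with $N(k,t)$ of order $tk^{1-\gamma}$.

With $S_m=\sum_xk_x^m$ and $Q=\sum_{\text{links }xy}k_xk_y$, the assortativity coefficient is

$$r=\frac{2Q-S_2^2/(2t)}{S_3-S_2^2/(2t)}.\tag{1}$$

We take $K_{nn}(k)$ on logarithmic bins. It is the mean of $k_y$ over ordered pairs of neighbors $(x,y)$ with $k\le k_x<Lk$, where $L$ is a sufficiently large constant. The size of the largest clique is $\omega$. The global clustering coefficient $\mathcal C$ is three times the number of triangles divided by $\sum_x\binom{k_x}{2}$.

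The model starts at $t=1$ from one link. Fix $0<p<1$ and put $q=1-p$. At each step a node $u$ is drawn with probability $k_u/(2t)$. Then:

1. With probability $p$, a new node is attached to $u$.
2. With probability $q$ (a *wiring step*), $u$ is joined to an *admissible* node $v$, meaning one different from $u$ and not yet linked to it. The node $v$ is drawn with probability proportional to $f(|k_u-k_v|)$. If no node is admissible, a new node is attached instead.

The two wiring rules are

$$f(d)=\frac1{1+d}\quad\text{(inverse)},\qquad f(d)=e^{-\lambda d}\quad\text{(exponential)}.\tag{2}$$

Ref. [9] has $\lambda=1$, and we allow any $\lambda>0$. That paper does not spell out the normalization of $f$. We normalize over admissible nodes, so that its Eq. (2), the probability of joining two non-linked nodes, sums to $1-p$. A variant that discards attempts on existing links is a different process and is not treated here.

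Define

$$\begin{aligned}&b=\tfrac12,&&\gamma=3,&&\kappa_t=t^{1/2}&&\text{(inverse)},\\&b=1-\tfrac p2,&&\gamma=2+\tfrac p{2-p},&&\kappa_t=t^{1/\gamma}&&\text{(exponential)}.\end{aligned}\tag{3}$$

In both cases put $a=1/b=\gamma-1$, and write $\kappa=\kappa_t$. The following statements hold with probability one for all large $t$. The positive constants $c,C,L$ may depend on $p$, $\lambda$ and the realization, but not on time, rank or degree. We write $X\asymp Y$ for $cY\le X\le CY$.

**Result 1.** *With the inverse rule, for $1\le i\le n_t$ and $1\le k\le c\sqrt t$,*

$$d_i\asymp(t/i)^{1/2},\qquad K_{nn}(k)\le C\ln^3t,\qquad |r|\le C\,t^{-1/2}\ln^3t.\tag{4}$$

**Result 2.** *With the exponential rule, and $\theta=\gamma/2-1=p/(4-2p)$,*

$$d_i\asymp\begin{cases}\sqrt t\;i^{-\theta}=\kappa(\kappa/i)^\theta,&1\le i\le\kappa,\\(t/i)^b=\kappa(\kappa/i)^b,&\kappa\le i\le n_t.\end{cases}\tag{5}$$

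*The assortativity coefficient is positive and satisfies*

$$r\asymp\begin{cases}1,&p<4/5,\\1/\ln t,&p=4/5,\\t^{-(5p-4)/(8-2p)},&p>4/5.\end{cases}\tag{6}$$

*For every $p$, moreover,*

$$\omega\asymp\kappa,\qquad\mathcal C\asymp1,\qquad K_{nn}(k)\ge ck\quad(1\le k\le c\kappa).\tag{7}$$

The derivation avoids solving the nonlinear rate equations. It uses a balance law instead: the exponential rule puts the second end of a link on the same degree scale as the first, while the inverse rule rarely puts it on a high degree at all. We treat in turn the choice of the partner, the bulk of the degree distribution, the hubs, and the correlations.

Fluctuations are controlled by a standard exponential martingale bound, in the manner of Ref. [13]. Let $E_j$ denote expectation given the history up to time $j$, and let $\xi_j\in[0,1]$ be known at time $j+1$. With probability at least $1-2s^{-5}$,

$$\Big|\sum_{j=s}^{t-1}(\xi_j-E_j\xi_j)\Big|\le\frac14\sum_{j=s}^{t-1}E_j\xi_j^2+20\ln s\qquad\text{for all }t\ge s.\tag{8}$$

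Indeed, $e^y\le1+y+y^2$ for $|y|\le1$, so $\exp[\pm\frac14\sum(\xi_j-E_j\xi_j)-\frac1{16}\sum E_j\xi_j^2]$ is a supermartingale starting from 1. It ever exceeds $s^5$ with probability at most $s^{-5}$. We apply (8) to $O(s^2)$ sequences for each starting time $s$. By the Borel–Cantelli lemma it holds for all of them once $s$ is large. We also use the martingale strong law: a martingale with increments $O(t^\eta)$, $\eta<1/2$, is $o(t)$.

Two rough estimates hold for both rules. For large $t$ we have $n_t\ge pt/2$, and at most $pt/4$ nodes have degree above $\Lambda=8/p$. A node of degree below $t/\Lambda$ thus has at least $pt/16$ admissible partners of degree at most $\Lambda$. We call these its *light partners*.

A node of degree above $\Lambda k_u$ can exist only if $k_u<t/\Lambda$. Its weight is then no greater than that of any light partner of $u$, so $u$ chooses it with probability at most $16/(pt)$. Given $u$, the mean of $k_v^\eta$ is therefore at most $\Lambda^\eta k_u^\eta+32/p$ for $0<\eta<1/2$. Since $(k+1)^{1+\eta}-k^{1+\eta}\le(1+\eta)(k^\eta+1)$, the expected increment of $S_{1+\eta}$ is at most

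$$\zeta S_{1+\eta}/t+C,\qquad\zeta=(1+\eta)(1+q\Lambda^\eta)/2.$$

Fix $\eta$ so small that $\zeta<1$. The martingale part of $S_{1+\eta}$ is $o(t)$, and the remainder obeys $X_{t+1}\le(1+\zeta/t)X_t+C+o(1)$. Hence, eventually,

$$S_{1+\eta}\le Ct\tag{9}$$

with a non-random $C$. In particular $d_1=o(t)$, so at large times every node has its light partners.

For the second estimate, note that the expected increment of $N(k+1,t)$ is at least $k[N(k,t)-N(k+1,t)]/(2t)$. Put $x_k=\liminf_tN(k,t)/t$. Removing the martingale part in the same way gives $x_{k+1}\ge kx_k/(k+2)$. Since $x_1\ge p$,

$$\liminf_{t\to\infty}\frac{N(k,t)}t\ge\frac{2p}{k(k+1)}\qquad(k=1,2,\dots).\tag{10}$$

The two rules differ in where the partner lies. From now on $t$ is large, and $\Pr$ and $\langle\cdot\rangle$ refer to the pair $(u,v)$ of a wiring step, given the current graph.

For the inverse rule, the light partners of $x$ have total weight at least $ct/k_x$. Also $|k_x-k_y|\ge k_x/2$ unless $k_y/2<k_x<2k_y$. Therefore

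$$\begin{aligned}\Pr(u=x,v=y)&\le\frac C{t^2}\Big[k_x+k_x^2\,\mathbf 1\{k_y/2<k_x<2k_y\}\Big],\\\Pr(v=y)&\le Ck_y^{1-\eta}/t,\end{aligned}\tag{11}$$

with non-random constants. The second line follows by summing over $x$, using $k_x^2\le(2k_y)^{1-\eta}k_x^{1+\eta}$ and (9).

For the exponential rule we have, for $1\le w\le J$,

$$\Pr\big(k_u<J,\ |k_u-k_v|>2w\big)\le\frac{4J}w\Big(Je^{-\lambda w}+\frac{J^2}t\Big).\tag{12}$$

To see this, split $[0,J)$ into at most $2J/w$ intervals of length at most $w$. An interval containing the degrees of $n$ nodes contains $k_u$ with probability at most $nJ/(2t)$. If $n\le4J$, this is at most $2J^2/t$. If $n>4J$, then $u$ has at least $n/2$ admissible partners in the interval, each of weight at least $e^{-\lambda w}$. The nodes farther than $2w$ in degree have total weight at most $2te^{-2\lambda w}$. Such an interval thus contributes at most $2Je^{-\lambda w}$, and (12) follows.

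A similar comparison of weights shows that

$$|k_v-k_u|\le\min_{z\text{ admissible}}|k_z-k_u|+\frac3\lambda\ln t\tag{13}$$

fails with probability at most $2t^{-2}$. So (13) holds at all sufficiently late wiring steps of the exponential rule.

We now turn to the bulk of the degree distribution. Let $\psi(x)=\min\{1,\max\{0,x-1\}\}$ and $\Psi(x)=\int_0^x\psi$. For each integer $s\ge1$, introduce a moving scale and a smoothed count:

$$K=K_s(t)=(t/s)^b,\qquad U_s(t)=\sum_x\Psi(k_x/K).$$

We will show that $U_s$ stays of order $s$. From $\frac x4\mathbf 1\{x\ge2\}\le\Psi(x)\le x\mathbf 1\{x\ge1\}$ and $K_{64s}\le K/8$ we get

$$\frac{M(2K,t)}{4K}\le U_s(t)\le\frac{M(K,t)}K,\qquad B:=\frac{M(K/4,t)}K\le U_{64s}(t).\tag{14}$$

Suppose $K\ge2$, and put $K'=K_s(t+1)$ and $g(k)=\Psi((k+1)/K')-\Psi(k/K')$. The function $g$ is nondecreasing, vanishes for $k<K/2$ and is constant for $k\ge4K$. It is at most $1/K$ and has Lipschitz constant at most $1/K^2$. We can write $U_s(t+1)-U_s(t)=\xi_t-\rho_t$, where

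$$\xi_t=g(k_u)+\mathbf 1\{\text{wiring}\}\,g(k_v),\qquad\rho_t=\sum_x\big[\Psi(k_x/K)-\Psi(k_x/K')\big].$$

Since $\psi$ is Lipschitz and constant beyond 2, and $K\le t$, first-order expansion gives

$$g(k)=\frac{\psi(k/K)}K+O(K^{-2})\mathbf 1\{k\ge K/2\},\qquad\rho_t=\frac bt\sum_x\frac{k_x}K\psi\Big(\frac{k_x}K\Big)+O\Big(\frac B{t^2}\Big).$$

Thus $\rho_t\le CB/t$ and $\rho_t=2b\langle g(k_u)\rangle+O(B/(tK))$. The drift $D_t=E_t\xi_t-\rho_t$ therefore obeys the balance law

$$D_t=q\langle g(k_v)\rangle-(2b-1)\langle g(k_u)\rangle+O\Big(\frac B{tK}\Big).\tag{15}$$

Here $2b-1=0$ for the inverse rule and $2b-1=q$ for the exponential rule. To measure the error, define

$$\begin{aligned}&\varepsilon=K^{-\delta},&&\delta=\eta,&&T_s=\infty&&\text{(inverse)},\\&\varepsilon=K^{-\delta}+(K/s)^\nu,&&\delta\in(2-a,1)\text{ fixed},&&T_s=s^\gamma&&\text{(exponential)},\end{aligned}\tag{16}$$

with $\nu=(a-1)/(a+1)<1/2$. In both cases $b\delta>2b-1$ and $s/t=K^{-a}$. In the exponential case $K/s=(K/\kappa)^\gamma=(t/T_s)^b$. We claim that whenever $\varepsilon\le1/8$,

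$$-C\varepsilon\frac{B+s}t-F\le D_t\le C\varepsilon\frac{B+s}t,\qquad E_t\xi_t^2\le C\varepsilon\frac{B+s}t.\tag{17}$$

Here $F=0$ for the inverse rule, and $F=K^{-1}\Pr(k_u\ge8K,\ k_v<4K)$ for the exponential rule.

For the inverse rule, (11) gives

$$\langle g(k_v)\rangle\le\frac C{Kt}\sum_{k_y\ge K/2}k_y^{1-\eta}\le CK^{-\eta}\frac Bt,$$

which is the claimed bound on $D_t$.

For the exponential rule we estimate $\langle g(k_v)-g(k_u)\rangle$. Put $w=\varepsilon K$, so that $K^{1-\delta}\le w\le K/8$. There are three cases.

1. If $k_u<8K$ and $|k_u-k_v|\le2w$, the difference is at most $2w/K^2$ in absolute value. It vanishes unless $k_u\ge K/4$, an event of probability $KB/(2t)$. This case contributes at most $\varepsilon B/t$ in absolute value.
2. If $k_u<8K$ and $|k_u-k_v|>2w$, then (12) bounds the absolute contribution by $C\varepsilon^{-1}(e^{-\lambda w}+K/t)$. This is at most $C\varepsilon s/t$, because $K^\delta e^{-\lambda K^{1-\delta}}\le CK^{-\delta-a}$ and $K/s\le\varepsilon^2$.
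3. If $k_u\ge8K$, then $g(k_v)\le g(k_u)$, with equality unless $k_v<4K$. The contribution lies between $-F$ and 0.

For both rules the last bound in (17) follows from $E_t\xi_t^2\le(2/K)(D_t+\rho_t)$. This proves the claim.

The errors are summable. For large integers $m_1,m_2$ we have $\varepsilon\le1/8$ throughout $m_1s\le t\le T_s/m_2$, and

$$\sum_{m_1s\le t\le T_s/m_2}\frac\varepsilon t\le C\big(m_1^{-b\delta}+m_2^{-b\nu}\big).\tag{18}$$

Take first $m_1=m_2=m$. For $t\le ms$, (14) gives $U_s(t)\le2t/K\le2ms$. For large $s$ and $ms<t\le T_s/m$, Eqs. (8), (14) and (17) give

$$U_s(t)\le2ms+\sum_{j=ms}^{t-1}\frac{C\varepsilon(j)}j\big[U_{64s}(j)+s\big]+20\ln(ms).$$

Fix $m$ so that $\sum C\varepsilon(j)/j\le1/256$. Then fix $s_0$ so that this inequality and $20\ln(ms)\le s$ hold for $s\ge s_0$. Induction on $t$, simultaneously for all $s\ge s_0$, yields

$$U_s(t)\le6ms\qquad(t\le T_s/m),\tag{19}$$

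since $2ms+(384ms+s)/256+s\le6ms$.

Given $2\le k\le c\kappa$, choose $s=\lceil t(2/k)^a\rceil$. Then $2K\le k$, and (19) applies if $c$ is small. By (14), and trivially for $k<2$,

$$M(k,t)\le Ctk^{1-a}\qquad(1\le k\le c\kappa).\tag{20}$$

This upper bound controls the loss term $F$ of the exponential rule. It gives $\Pr(k_u\ge\kappa)\le M(c\kappa,t)/(2t)\le C\kappa^2/t$. Cover $[8K,\kappa)$ by intervals $[J,2J)$ with $J=8K,16K,\dots$ and $J<\kappa$. If $k_u\in[J,2J)$ and $k_v<4K$, then $|k_u-k_v|>J/2$. Applying (12) with range $2J$ and $w=J/4$, and summing over $J$, we find

$$F\le\frac CK\Big(e^{-\lambda K}+\frac{\kappa^2}t\Big)\le C\varepsilon\frac st.$$

The last step uses $\kappa^2/(Ks)=(K/\kappa)^{a-1}=(K/s)^\nu$.

We can now prove the lower bound for both rules. Let $m_1,m_2\ge m$. For large $s$, (10) gives $U_s(m_1s)\ge\frac12N(2m_1^b,m_1s)\ge cm_1^{1-2b}s$. By (8) and (17)–(19), for $m_1s\le t\le T_s/m_2$,

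$$U_s(t)\ge s\big[cm_1^{1-2b}-Cm_1^{-b\delta}-Cm_2^{-b\nu}\big]-20\ln(m_1s),$$

where $c$ and $C$ do not depend on $m_1,m_2$. Since $b\delta>2b-1$, we can fix $m_1$ and then $m_2$ so that the bracket is positive. Hence $U_s(t)\ge cs$ in this range for all large $s$.

For $m_1^b\le k\le c\kappa$, take $s=\lfloor tk^{-a}\rfloor$. Then $K\ge k$, and (14) gives $M(k,t)\ge ctk^{1-a}$. Smaller $k$ follow by monotonicity. Together with (20), this shows that $M(Lk,t)\le M(k,t)/2$ for a large constant $L$. Also $[M(k,t)-M(Lk,t)]/(Lk)\le N(k,t)\le M(k,t)/k$. After decreasing $c$, we obtain

$$M(k,t)-M(Lk,t)\asymp tk^{1-a},\qquad N(k,t)\asymp tk^{-a}\qquad(1\le k\le c\kappa).\tag{21}$$

Inverting the second relation gives $d_i\asymp(t/i)^b$ for $C_0t\kappa^{-a}\le i\le n_t$, with some constant $C_0\ge1$.

For the inverse rule $t\kappa^{-a}=1$. The remaining degrees lie between $d_{\lceil C_0\rceil}$ and $d_1\le c\kappa+M(c\kappa,t)\le C\sqrt t$. This proves the first part of (4).

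For the exponential rule $t\kappa^{-a}=\kappa$, and it remains to treat the hubs, of rank $i\le C_0\kappa$. A hub keeps starting links, but it can receive only one from each other hub. This slows its growth, as we now show.

Let $\pi_t=\prod_{j<t}(1+\frac1{2j})\asymp\sqrt t$. For a node $x$ present at time $s$, put

$$X_t=k_x(t)\frac{\pi_s}{\pi_t},\qquad A_t=k_x(s)+\sum_{j=s}^{t-1}\mathbf 1\{v=x\text{ at step }j\}\frac{\pi_s}{\pi_{j+1}}.$$

Then $X_t-A_t=\sum_{j=s}^{t-1}(\xi_j-E_j\xi_j)$, with $\xi_j=\mathbf 1\{u=x\text{ at step }j\}\,\pi_s/\pi_{j+1}$. Moreover $E_j\xi_j^2\le X_j(\pi_s/\pi_j-\pi_s/\pi_{j+1})$. So (8) gives $|X_t-A_t|\le\frac14\max_{s\le j\le t}X_j+20\ln s$. As $A_t$ is nondecreasing,

$$\tfrac23A_t-27\ln s\le X_t\le\tfrac43A_t+27\ln s\tag{22}$$

for all large $s$, all such $x$ and all $t\ge s$.

For the lower bound on $d_i$, let $i$ be large and $s=\lfloor(i/C_0)^\gamma\rfloor$. At time $s$ there are $i$ nodes of degree at least $c(s/i)^b\asymp i$. By (22), their degrees are at least $ci\sqrt{t/s}\asymp\sqrt t\,i^{-\theta}$ at every later time. This includes all $t$ with $i\le C_0\kappa_t$. The finitely many smaller ranks follow by monotonicity.

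For the upper bound, let $H_t$ be the set of nodes with $k_x(j)\ge\kappa_j$ at some time $j\le t$. By (21),

$$N(\kappa_t,2t)\le C\kappa_t,\qquad|H_t|\le\sum_{2^l\le t}N(\kappa_{2^l},2^{l+1})\le C\kappa_t.\tag{23}$$

At a late step $j$, a node $u$ with $k_u<\kappa_j$ has a light partner within distance $\kappa_j$ in degree. By (13), it then chooses $v$ with $k_v<3\kappa_j$.

Let $x$ enter $H$ at a large time $\tau$, so that $k_x(\tau)\le\kappa_\tau+1$. Between $\tau$ and $t$ it is chosen as $v$ at most $3\kappa_t$ times while $k_x(j)<3\kappa_j$, since each choice raises its degree. All other choices are made by distinct members of $H_t$. The total is thus at most $C\kappa_t$. Starting (22) at $s=\tau$ and using $1/\gamma<1/2$, we get

$$A_t\le\kappa_\tau+1+C\sum_{l\ge0}2^{-l/2}\kappa_{2^{l+1}\tau}\le C\kappa_\tau,\qquad k_x(t)\le C\kappa_\tau\sqrt{t/\tau}=C\sqrt t\,\kappa_\tau^{-\theta}.$$

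For the finitely many early entrants, the same argument started at a fixed large time gives $k_x(t)\le C\sqrt t$.

By (23), the $l$-th entrant has $\kappa_\tau\ge cl$, so its degree is at most $C\sqrt t\,l^{-\theta}$. Nodes outside $H_t$ have degree below $\kappa_t$. Hence, for $i\le C_0\kappa$, every node except the first $i-1$ entrants has degree at most $C\sqrt t\,i^{-\theta}$. This completes the proof of (5). Above the degree $\kappa$, the exponent $\gamma$ is replaced by $1+1/\theta=(4-p)/p$.

The hubs form a clique. Let $\Gamma\ge2$ be a large constant. By (5), there is $\sigma>0$ such that the $\lfloor\sigma\kappa_t\rfloor$ largest degrees at time $t$ are at least $\Gamma\kappa_t$. Take two of these nodes, $x$ and $y$. Count the wiring steps in $[t,2t)$ at which $u$ is whichever of the two currently has the larger degree, with ties broken by age. Each step counts with probability at least $q\Gamma\kappa_t/(4t)$. By (8), applied to all pairs of nodes present at time $t$, at least $q\Gamma\kappa_t/8$ steps count.

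Suppose $x$ and $y$ are still not linked at time $2t$. At each counted step the smaller of the two was then admissible, so (13) forces $k_v\ge\Gamma\kappa_t-\frac3\lambda\ln(2t)\ge\kappa_t$. But $x$ and $y$ together have at most $2N(\kappa_t,2t)\le C\kappa_t$ links to such nodes, with $C$ independent of $\Gamma$. For large $\Gamma$ this is a contradiction.

All these nodes are therefore linked to each other at time $2t$. Since cliques persist, $\omega\ge c\kappa$ at all large times. Conversely, $\theta<1/2<b$, so (5) gives $d_i\le C(t/i)^b$ for every $i$. Then $\omega-1\le d_\omega\le C(t/\omega)^b$, which gives $\omega\le C\kappa$.

We can now evaluate $r$ for the exponential rule. Since $2\theta<1<2b$, summing (5) gives

$$S_2\asymp\kappa^3,\qquad S_3\asymp\begin{cases}\kappa^4,&3\theta<1,\\\kappa^4\ln t,&3\theta=1,\\t^{3/2},&3\theta>1.\end{cases}\tag{24}$$

The clique alone gives $Q\ge\binom\omega2(\omega-1)^2\ge c\kappa^4$.

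For the reverse bound, assign each link to its end of larger degree, breaking ties arbitrarily. A node of degree $k$ is assigned at most $k$ links. Their other ends are distinct, so their degrees sum to at most $k^2$, and also to at most $\sum_{i\le k}d_i\le Ct^bk^{1-b}$. Using $t^b=\kappa^{1+b}$ and $\theta(2-b)<1$,

$$Q\le\sum_{i>\kappa}d_i^3+Ct^b\sum_{i\le\kappa}d_i^{2-b}\le C\kappa^4.$$

Finally $S_2^2/t\asymp\kappa^{6-\gamma}=o(\kappa^4)$. Eq. (1) therefore gives $r\asymp\kappa^4/S_3$. The condition $3\theta=1$ means $p=4/5$, and $4/\gamma-3/2=-(5p-4)/(8-2p)$. This proves (6).

The mechanism of the transition is visible in (24). Below $p_c$, the many hubs of degree of order $\kappa$ set the size of both the covariance and the variance in (1). Above $p_c$ the variance is dominated by the few largest hubs, most of whose neighbors have much smaller degree.

The function $K_{nn}$, in contrast, is at least linear on both sides of $p_c$. Let $k$ be an integer with $k_0\le k\le c\kappa_t$, where $k_0$ is large and $c$ small. Consider a step $j$ with $t/2\le j<t$. By (21) and (12), it is a wiring step with $2k\le k_u<2Lk$ and $|k_u-k_v|\le k$ with probability at least

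$$c'k^{1-a}-C\big(ke^{-\lambda k/2}+k^2/t\big)\ge c'k^{1-a}/2.$$

By (8), at time $t$ at least $c''tk^{1-a}$ links have both ends of degree at least $k$. By (20), fewer than half of these touch a node of degree at least $L'k$, if $L'$ is a large constant and $c$ is decreased accordingly. Take $L'$ as the bin ratio. The bin contains at most $M(k,t)\le Ctk^{1-a}$ ordered pairs, so a fixed positive fraction of them have $k_y\ge k$. Thus $K_{nn}(k)\ge ck$. For $k<k_0$ the bound is trivial.

For the inverse rule the correlations are much weaker. By (11), a node of degree $k$ gains a link with probability at most $(k+Ak^{1-\eta})/(2t)$, with $A$ non-random. Define

$$h(1)=1,\qquad h(k+1)-h(k)=\frac{h(k)}{k+Ak^{1-\eta}}.$$

Then $h(k)\asymp k$, because $\sum k^{-1-\eta}$ converges. Put $Q_h=\sum_{\text{links }xy}h(k_x)h(k_y)\asymp Q$. The two ends of an existing link cannot both gain in one step. The existing links therefore increase $Q_h$ by at most $Q_h/t$ on average.

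The ranked degrees in (4) give $N(k,t)\le Ct/k^2$ for all $k>0$, as well as $S_2\asymp t\ln t$ and $S_3\asymp t^{3/2}$. By (11), the new link adds on average at most

$$C\langle k_uk_v\rangle\le\frac C{t^2}\Big[tS_2+\sum_xk_x^4N(k_x/2,t)\Big]\le C\ln t.$$

This also covers a link to a new node, since $k_v\ge1$.

It follows that $W_t=Q_h/(t\ln^3t)$ eventually satisfies $E_tW_{t+1}\le W_t+C/(t\ln^2t)$. By the Robbins–Siegmund theorem [14], a nonnegative adapted sequence has a finite limit almost surely on the event $\sum_t(E_tW_{t+1}-W_t)_+<\infty$. Hence $Q\le Ct\ln^3t$, and (1) gives the bound on $r$ in (4).

By (21), the bin at $k$ contains at least $ct/k$ ordered pairs. The sum of $k_y$ over them is at most $2Q/k$. So $K_{nn}(k)\le C\ln^3t$, which completes Result 1.

As for clustering with the exponential rule, the clique contains at least $c\kappa^3$ triangles, while $\sum_x\binom{k_x}2\le S_2\le C\kappa^3$. Thus $\mathcal C\asymp1$, which completes Result 2. The degree-blind model has the same bulk exponent, but its clustering vanishes and its largest clique is smaller by a power of $t$ [12].

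These results revise the picture drawn from the simulations of Ref. [9] in three ways.

1. The formula $\gamma=2+p/(2-p)$ is exact for the exponential rule and false for the inverse one. The inverse-rule exponents fitted there do lie between this formula and 3 for $0.2\le p\le0.9$. The fitted law $K_{nn}\propto k^{0.2}$, which matched the cond-mat data, cannot extend to degrees that grow as a power of $t$.
2. The cluster of hubs and its characteristic degree $\kappa$ exist for every $p<1$, and no exponent found here is singular at $p=1/2$. The tail above $\kappa$, with exponent $(4-p)/p$, does become very steep at small $p$. This is consistent with the narrow range of hub degrees observed there.
3. The coefficient $r$ and the growth of $K_{nn}$ are not equivalent measures. For $p\ge4/5$ the first vanishes while the second remains at least linear.

In conclusion, we have obtained the degree sequence of the assortative model at every rank, for both wiring rules and all $0<p<1$. Only the exponential rule keeps $r$ away from zero in large networks. It does so exactly when $p<4/5$, whatever the decay rate $\lambda$. The estimates hold up to constant factors, so they leave open whether $r$ converges below $p_c$, and for which $p$ the distribution has a local peak near $\kappa$. Power-law wiring rules steeper than the inverse one would be a natural next case.

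**Table 1.** Almost sure behavior for large $t$ and $0<p<1$, up to constant factors.

| | Inverse | Exponential |
|---|---|---|
| Bulk exponent $\gamma$ | $3$ | $2+p/(2-p)$ |
| Crossover degree | none | $t^{(2-p)/(4-p)}$ |
| Exponent of the hubs | $3$ | $(4-p)/p$ |
| Largest degree | $t^{1/2}$ | $t^{1/2}$ |
| $K_{nn}(k)$ in the bulk | at most $\ln^3t$ | at least $k$ |
| $r$ for $p<4/5$ | $O(t^{-1/2}\ln^3t)$ | $1$ |
| $r$ for $p=4/5$ | $O(t^{-1/2}\ln^3t)$ | $1/\ln t$ |
| $r$ for $p>4/5$ | $O(t^{-1/2}\ln^3t)$ | $t^{-(5p-4)/(8-2p)}$ |

---

[1] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

[2] M. E. J. Newman, Phys. Rev. Lett. **89**, 208701 (2002).

[3] R. Pastor-Satorras, A. Vázquez and A. Vespignani, Phys. Rev. Lett. **87**, 258701 (2001).

[4] S. N. Dorogovtsev, A. L. Ferreira, A. V. Goltsev and J. F. F. Mendes, Phys. Rev. E **81**, 031135 (2010).

[5] A. Barrat and R. Pastor-Satorras, arXiv:cond-mat/0410646; A. Krot and L. Ostroumova Prokhorenkova, arXiv:1610.02819.

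[6] N. Litvak and R. van der Hofstad, arXiv:1204.0266.

[7] J. Menche, A. Valleriani and R. Lipowsky, Phys. Rev. E **81**, 046103 (2010).

[8] M. Kaufmann, U. Schaller, T. Bläsius and J. Lengler, arXiv:2508.04608.

[9] M. Catanzaro, G. Caldarelli and L. Pietronero, arXiv:cond-mat/0308073; see also Physica A **338**, 119 (2004).

[10] G. Caldarelli, P. De Los Rios and L. Pietronero, arXiv:cond-mat/0307610.

[11] C. Cooper and A. Frieze, Random Struct. Algorithms **22**, 311 (2003); F. Chung and L. Lu, *Complex Graphs and Networks* (AMS, 2006), Ch. 3.

[12] C. Alves, R. Ribeiro and R. Sanchis, arXiv:1901.02486; for a sharper lower bound on the clique, see C. De Ambroggio and U. De Ambroggio, arXiv:2606.18722.

[13] D. A. Freedman, Ann. Probab. **3**, 100 (1975).

[14] H. Robbins and D. Siegmund, in *Optimizing Methods in Statistics*, edited by J. S. Rustagi (Academic Press, 1971), p. 233.
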